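\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Free diffusions with locally convex potential:\\
a short proof of the Guionnet--Shlyakhtenko theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\def\half{\frac{1}{2}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\Aa{{\mathcal A}}
\def\cxm{{\C\langle X_1,\ldots,X_m\rangle}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guionnet and Shlyakhtenko on the
equation $dX_t=dS_t-\half DV(X_t)dt$ with a $(c,M)$-convex polynomial
potential: solutions stay bounded, forget their initial data in operator
norm, and converge in law to the unique suitably bounded solution of the
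Schwinger--Dyson equation. A test on $2\times2$ block matrices shows that
$(c,M)$-convexity forces $DV$ to be affine. The whole theorem can then be
read off from an explicit Ornstein--Uhlenbeck process.

It follows that the hypothesis excludes the small non-quadratic
perturbations for which the theorem was designed. We therefore also prove
all of its conclusions under a weaker condition, which these perturbations
do satisfy, even with complex coefficients. This second proof is
independent of the first. It uses no stochastic integrals, no random
matrices and no analytic continuation.
\end{abstract}

\section{Introduction}

Since 't~Hooft related them to the enumeration of maps, much attention has
been paid to the measures
$$\frac1{Z_N(V)}\,e^{-N{\rm Tr}\,V(A_1,\ldots,A_m)}\,dA_1\cdots dA_m$$
on $m$-tuples of $N\times N$ Hermitian matrices. Their large $N$ limits are
governed by the Schwinger--Dyson equation
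\begin{equation}\label{SD}
\tau\otimes\tau(\partial_iP)=\tau(D_iV\,P),\qquad P\in\cxm,\quad 1\le i\le m.
\end{equation}
For $V$ close to $\half\sum X_i^2$, Guionnet and Maurel-Segala \cite{GM}
proved that \eqref{SD} has only one suitably bounded solution, the
generating function of planar maps. Building on work of Biane and Speicher
\cite{BS2}, Guionnet and Shlyakhtenko \cite{GS} solved \eqref{SD} by running
a free Langevin diffusion, for potentials which they called $(c,M)$-convex.
Their main theorem gives convergence in operator norm, and it allows
potentials which are not self-adjoint.

The proof in \cite{GS} has two stages. Free It\^o calculus and the operator
norm Burkholder--Gundy inequality of \cite{BS} produce a stationary law,
which is shown to satisfy \eqref{SD} when tested against cyclic gradients.
To reach the full equation, this law is proved to be analytic in the
coefficients of $V$ by the method of majorants, and \eqref{SD} is continued
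analytically from the perturbative matrix models of \cite{GM}.

Later treatments work with self-adjoint variables and other hypotheses.
Dabrowski, Guionnet and Shlyakhtenko \cite{DGS} observed that
$(c,M)$-convexity is too strong for many examples, checked on a pair of
$2\times2$ matrices that it fails for $X^4$, and replaced it with a
condition in the extended Haagerup tensor product. Jekel \cite{J} and Jekel,
Nikitopoulos and Parraud \cite{JNP} assume global bounds on the Hessian. Wei
and Yin \cite{WY} obtain Wasserstein convergence for dissipative equations in
one variable.

The purpose of this article is to prove the main theorem of \cite{GS} by
elementary means. The complete proof is Section \ref{affine}. We show there
that \emph{every} $(c,M)$-convex polynomial has an affine cyclic gradient, so
that the diffusion is linear. To our knowledge this has not been noticed. The
closest earlier results are the example of \cite{DGS} just mentioned and, for
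a different notion of convexity, the theorem of Helton and McCullough
\cite{HM} that matrix convex polynomials have degree at most two.

This proof is short because the hypothesis is much stronger than was
intended. In particular, the assertion of \cite[\S1.1]{GS} that small
perturbations of $\half\sum X_i^2$ satisfy it is incorrect. So that these
examples are not lost, Sections \ref{weak} and \ref{conj} prove the same
conclusions under a weaker hypothesis which includes them. The main tool
there is a formula for conjugate variables along the diffusion (Proposition
\ref{transport}), which gives both existence and uniqueness for \eqref{SD}.
These two sections are not needed for the theorem as stated in \cite{GS}.

\subsection{Setting and statement of the results.}

We keep the notation of \cite{GS}. The integer $m\ge1$ is fixed, and
variables are not assumed to be self-adjoint. The non-commutative and cyclic
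derivatives are the linear maps on $\cxm$ given on monomials by
$$\partial_iP=\sum_{P=P_1X_iP_2}P_1\otimes P_2,\qquad
D_iP=\sum_{P=P_1X_iP_2}P_2P_1.$$
For $m$-tuples $X,Y$ in a unital $C^*$-algebra, put
$$X.Y=\half\sum_{i=1}^m(X_iY_i^*+Y_iX_i^*),\qquad
\|X\|_\infty=\max_i\|X_i\|.$$
Let $c,M>0$. A polynomial $V\in\cxm$ is \emph{$(c,M)$-convex} if the operator
inequality
\begin{equation}\label{convex}
[DV(X)-DV(Y)].(X-Y)\ge c\,(X-Y).(X-Y)
\end{equation}
holds in every $C^*$-algebra whenever $\|X\|_\infty,\|Y\|_\infty\le M$. It is
\emph{self-adjoint} if it takes self-adjoint values on self-adjoint tuples;
the $D_iV$ are then self-adjoint too. We write
$\alpha=\|DV(0).DV(0)\|^{1/2}$ for the Euclidean norm of $DV(0)\in\C^m$.

Let $(\Aa,\phi)$ be a unital $C^*$-algebra with a faithful tracial state. The
\emph{law} of a tuple is the collection of its $*$-moments. We suppose that
$\Aa$ contains an $m$-dimensional free Brownian motion $S$, and we enlarge
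$\Aa$ by reduced free products when convenient. In particular $S_t$ is defined
for all $t\in\R$, with $S_0=0$. A solution of
\begin{equation}\label{sde}
dX_t=dS_t-\half DV(X_t)\,dt,\qquad X_0=Z\in\Aa^m,
\end{equation}
is a norm continuous path satisfying the integrated equation. A law is
\emph{stationary} if, when $Z$ has this law and is free from $(S_t)_{t\ge0}$,
every $X_t$ has this law.

Equation \eqref{sde} is an ordinary differential equation for $X_t-S_t$ in a
Banach space, with a right-hand side which is Lipschitz on bounded sets. By
Picard's theorem it has a unique maximal solution $X^Z_t$, which is global
unless its norm blows up. Picard's iteration also shows that $X^Z_t$ lies in
the unital algebra $C^*(Z,S_q:q\in[0,t])$, that its law depends only on the
law of $(Z,S)$, and that it is self-adjoint if $V$ and $Z$ are.

The following is \cite[Theorem 1.1]{GS}, with explicit constants.

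\begin{theo}\label{main}
Let $V$ be $(c,M)$-convex. Set $B_0=2/\sqrt c+\alpha/c$ and
\begin{equation}\label{constants}
M_0=3\sqrt m\,B_0,\qquad b=\frac{M}{3\sqrt m}.
\end{equation}
Suppose that $M\ge M_0$, so that $b\ge B_0$, and that $\|Z\|_\infty\le b$.
\begin{enumerate}
\item[(i)] Equation \eqref{sde} has a unique solution $X^Z_t$ on $[0,\infty)$.
It satisfies
$$\|X^Z_t\|_\infty\le M,\qquad
\limsup_{t\to\infty}\|X^Z_t\|_\infty\le B_0,\qquad
X^Z_t\in C^*(Z,S_q:q\in[0,t]).$$
\item[(ii)] $\|X^Z_t-X^0_t\|_\infty\to0$ as $t\to\infty$.
\item[(iii)] The law of $X^Z_t$ tends to a stationary law $\mu_V$, which does
not depend on $Z$. It is the law of $m$ variables bounded by $B_0$, and these
are self-adjoint if $V$ is.
\item[(iv)] The restriction $\tau_V$ of $\mu_V$ to $\cxm$ solves \eqref{SD}.
If $\nu$ is a law of variables bounded by $b$ whose restriction to $\cxm$
solves \eqref{SD}, then this restriction is $\tau_V$.
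\end{enumerate}
\end{theo}

To state the extension, we test \eqref{convex} only against powers of its
right-hand side. Call $V$ \emph{weakly $(c,M)$-convex} if, in every
$(\Aa,\phi)$ and for all $X,Y$ with $\|X\|_\infty,\|Y\|_\infty\le M$, the
difference $H=X-Y$ satisfies
\begin{equation}\label{weakconvex}
\phi\Big((H.H)^k\,\big([DV(X)-DV(Y)].H\big)\Big)\ge
c\,\phi\big((H.H)^{k+1}\big),\qquad k=0,1,2,\ldots
\end{equation}
This follows from \eqref{convex}, because a product of two positive operators
has non-negative trace. It is a two-point version of the trapping condition
of Guionnet and Maurel-Segala \cite{GM2}.

\begin{theo}\label{main2}
Theorem \ref{main} holds for weakly $(c,M)$-convex $V$, with
$$B_0=2\sqrt{(2m+4)/c+\alpha^2/c^2}$$
and with $M_0,b$ given by \eqref{constants}. If $V$ is self-adjoint and
\eqref{weakconvex} is assumed only for self-adjoint tuples, the same is true
for self-adjoint $Z$ and for laws $\nu$ of self-adjoint variables.
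\end{theo}

\begin{cor}\label{perturb}
Let $q_1,\ldots,q_n$ be monomials. For every sufficiently large $M$ there is
$\e>0$ such that Theorem \ref{main2} applies, with $c=\half$, to
$V=\half\sum_iX_i^2+\sum_l\beta_lq_l$ for all complex $\beta_l$ with
$|\beta_l|\le\e$.
\end{cor}

\section{Convex potentials and the free Ornstein--Uhlenbeck process}
\label{affine}

In this section we prove Theorem \ref{main}. We first determine the drift.
Only Hermitian matrices are used, so the result also covers the
``self-adjoint $(c,M)$-convex'' potentials of \cite{GS}, for which
\eqref{convex} is required on self-adjoint tuples only.

\begin{lem}\label{rigid}
Suppose that \eqref{convex} holds for all tuples of Hermitian matrices of
norm at most $M$. Then $DV(X)=a+AX$, where $a\in\C^m$ and $A\in M_m(\C)$
satisfies $A^T=A$ and $\half(A+A^*)\ge c$.
\end{lem}

\noindent{\bf Proof.}
Sort monomials by their first letter to write $D_iV=a_i+\sum_jX_jA_{ij}$, with
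$a_i\in\C$ and polynomials $A_{ij}$. Fix an index $k$ and Hermitian
$N\times N$ matrices $x_1,\ldots,x_m$ of norm less than $M$. For small $\e>0$
take
$$X_j=\begin{pmatrix}x_j&\e\delta_{jk}I\\ \e\delta_{jk}I&0\end{pmatrix},\qquad
Y_j=\begin{pmatrix}0&\e\delta_{jk}I\\ \e\delta_{jk}I&0\end{pmatrix}.$$
The matrix $\Delta=[DV(X)-DV(Y)].(X-Y)$ is positive. Its $(2,2)$ block is
zero, because $X_j-Y_j={\rm diag}(x_j,0)$. Hence its $(2,1)$ block is zero as
well. The second block row of $X_j$ and of $Y_j$ is $(\e\delta_{jk}I,0)$, so
$$0=2\Delta_{21}=\sum_i\big(D_iV(X)-D_iV(Y)\big)_{21}\,x_i
=\e\sum_i\big(A_{ik}(X)-A_{ik}(Y)\big)_{11}\,x_i.$$
Dividing by $\e$ and letting $\e\to0$ gives
$$\sum_i\big(A_{ik}(x)-A_{ik}(0)\big)\,x_i=0.$$
This polynomial identity holds on an open set of Hermitian tuples, hence for
all complex matrices, of any size. A polynomial of degree at most $d$ with
this property is zero: evaluate it at the operators of left multiplication by
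the letters on $\cxm$ modulo words longer than $d$. The terms with different
$i$ end in different letters, so each $A_{ik}$ is constant.

If $\sum v_{ij}X_iX_j$ is the quadratic part of $V$, then
$A_{ij}=v_{ij}+v_{ji}$. Thus $A$ is symmetric and $\half(A+A^*)$ is real
symmetric. Applying \eqref{convex} to real scalars gives
$\half(A+A^*)\ge c$.
\hfill$\square$

\medskip
We recall the basic properties of the free Wiener integral
$S(f)=\sum_j\int f_j\,dS^j$, which is linear in $f\in L^2(\R;\C^m)$; see
\cite{BS} and \cite[Lectures 7 and 8]{NS}. On the full Fock space it is
$\ell(f)+\ell(\bar f)^*$, where $\ell$ denotes creation operators. One has
$S(f)^*=S(\bar f)$, $\|S(f)\|\le2\|f\|_2$, and the Wick formula for
$s_p=S(f_p)$:
\begin{equation}\label{wick}
\phi(s_0s_1\cdots s_n)=\sum_{p=1}^n\Big(\int f_0^Tf_p\Big)\,
\phi(s_1\cdots s_{p-1})\,\phi(s_{p+1}\cdots s_n).
\end{equation}

\noindent{\bf Proof of Theorem \ref{main}.}
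Let $E_t=e^{-tA/2}$. For $v\in\C^m$, Lemma \ref{rigid} gives
$\frac d{dt}\|E_tv\|^2\le-c\|E_tv\|^2$. Hence
$$\|E_t\|\le e^{-ct/2},\qquad A^{-1}=\int_0^\infty E_tE_t^T\,dt,\qquad
\|A^{-1}\|\le1/c.$$
Define
$$G_t=\int_{-\infty}^tE_{t-u}\,dS_u,\qquad Y_t=G_t-A^{-1}a.$$
The kernels $g_t(u)=1_{u\le t}E_{t-u}$ satisfy
$g_t=g_0+1_{(0,t]}I-\half\int_0^tAg_r\,dr$, and $AG_t=DV(Y_t)$. So $Y$ solves
\eqref{sde} with initial value $Y_0$, which is free from $(S_t)_{t\ge0}$.
Since $g_t$ is a translate of $g_0$, the law $\mu_V$ of $Y_t$ does not depend
on $t$, and is therefore stationary. Each row of $g_t$ has $L^2$ norm at most
$1/\sqrt c$, so $\|Y_t\|_\infty\le B_0$. If $V$ is self-adjoint, then $a$ and
$A$ are real and $Y_t$ is self-adjoint.

By linearity, the solution starting from $Z$ is $X^Z_t=Y_t+E_t(Z-Y_0)$. It is
global, and
$$\|X^Z_t-Y_t\|_\infty\le\sqrt m\,(b+B_0)\,e^{-ct/2}\le\tfrac23Me^{-ct/2}.$$
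As $B_0\le M/3$, this proves (i), (ii) and (iii).

For (iv), multiply the system \eqref{SD} by $A^{-1}$ to put it in the
equivalent form
\begin{equation}\label{SDlinear}
\tau\big((X+A^{-1}a)_i\,P\big)=\sum_j(A^{-1})_{ij}\,
\tau\otimes\tau(\partial_jP).
\end{equation}
For $\tau=\tau_V$ this is the Wick formula \eqref{wick} for the components of
$G_0=Y_0+A^{-1}a$, because $\int g_0g_0^T=A^{-1}$ and $\partial_j$ commutes
with translation of the variables by scalars. Conversely, \eqref{SDlinear}
expresses $\tau(X_iP)$ through moments of lower degree. So it has only one
solution with $\tau(1)=1$, even among all linear forms.
\hfill$\square$

\begin{rmk}
Take $m=N=1$ and $V=\half X^2+\beta X^4$ in the proof of Lemma \ref{rigid}.
Then $\Delta_{22}=0$ and $\Delta_{21}=2\beta\e x^3$. So for $\beta\ne0$,
however small, this potential is not $(c,M)$-convex for any $c,M>0$.
\end{rmk}

\section{Bounded solutions and stationary law for weakly convex potentials}
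\label{weak}

We now turn to Theorem \ref{main2}, and prove in this section its parts (i),
(ii) and (iii). The potential $V$ is weakly $(c,M)$-convex with $M\ge M_0$.
For the self-adjoint variant, all tuples in this section are to be taken
self-adjoint. As in \cite{GS}, we compare solutions driven by the same
Brownian motion.

Let $|X|=\|X.X\|^{1/2}$ be the norm of the row $(X_1,\ldots,X_m)$. Then
$\|X\|_\infty\le|X|\le\sqrt m\|X\|_\infty$ and, since $\phi$ is faithful,
\begin{equation}\label{norm}
|X|=\lim_{k\to\infty}\phi\big((X.X)^k\big)^{1/2k}.
\end{equation}
We denote by $J_V(X)$ the differential of $DV$ at $X$. Thus
$(J_V(X)H)_i=\sum_j\partial_jD_iV(X)\sharp H_j$, where
$(u\otimes v)\sharp h=uhv$.

\begin{lem}\label{contract}
Let $X_t$ and $Y_t$ solve \eqref{sde} on $[0,T]$, with any initial values,
and suppose that $\|X_t\|_\infty,\|Y_t\|_\infty<M$ there. Let $H_t$ be either
$X_t-Y_t$ or a solution of
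\begin{equation}\label{linear}
H_t'=-\half J_V(X_t)H_t.
\end{equation}
Then $|H_t|\le e^{-ct/2}|H_0|$ on $[0,T]$.
\end{lem}

\noindent{\bf Proof.}
In both cases $H'=-\half F$, where
$\phi((H.H)^k(F.H))\ge c\,\phi((H.H)^{k+1})$ for all $k\ge0$. In the first
case this is \eqref{weakconvex}. In the second, apply \eqref{weakconvex} to
$X_t+\e H_t$ and $X_t$, divide by $\e^{2k+2}$ and let $\e\to0$. Since
$(H.H)'=-F.H$, we get
$\frac d{dt}\phi((H.H)^k)\le-ck\,\phi((H.H)^k)$. Integrate and use
\eqref{norm}.
\hfill$\square$

\medskip
Moments of a solution can be differentiated by Taylor's formula. The tuple
$s=(S_{t+h}-S_t)/\sqrt h$ is a standard semicircular system, so
$\|s\|_\infty=2$. Hence, in norm and locally uniformly in $t$,
\begin{equation}\label{step}
X_{t+h}=X_t+\sqrt h\,s-\frac h2DV(X_t)+O(h^{3/2}).
\end{equation}
If $Z$ is free from $(S_t)_{t\ge0}$, then $s$ is free from $X_t$, so that
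\begin{equation}\label{free}
\phi(s_iu)=0,\qquad\phi(s_ius_jv)=\delta_{ij}\phi(u)\phi(v),
\qquad u,v\in C^*(X_t).
\end{equation}
These two formulas give the right derivative of any $*$-moment of $X_t$. It
is continuous in $t$, and so is a true derivative. We use this to bound
$X^0_t$ by a Catalan recursion. Similar recursions are used for random
matrices in \cite[\S6]{GS} and \cite{GM2}.

\begin{lem}\label{bound}
The solution $X^0_t$ is global, and $|X^0_t|\le B_0$ for all $t\ge0$.
\end{lem}

\noindent{\bf Proof.}
Since $B_0<M$, it suffices by continuity to prove the bound on any interval
$[0,T]$ on which $X=X^0_t$ exists and $\|X\|_\infty\le M$. Put $R=X.X$,
$u_k=\phi(R^k)$ and $U=\sum_iX_is_i$. By \eqref{step}, the increment of $R$
is
$$\sqrt h\,(U+U^*)+h\,\big(s.s-DV(X).X\big)+O(h^{3/2}).$$
So \eqref{free} gives, for $k\ge1$,
$$\frac{u_k'}k=m\,u_{k-1}-\phi\big(R^{k-1}(DV(X).X)\big)
+\half\sum_{j+l=k-2}\big\|R^{j/2}(U+U^*)R^{l/2}\big\|_2^2,$$
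where $\|w\|_2^2=\phi(ww^*)$. Again by \eqref{free},
$\|R^{j/2}UR^{l/2}\|_2^2=u_{j+1}u_l$. Each term of the last sum is therefore
at most $2u_{j+1}u_l+2u_ju_{l+1}$.

Expanding $(cX+DV(0)).(cX+DV(0))\ge0$ shows that
$-DV(0).X\le\frac c2R+\frac{\alpha^2}{2c}$. With \eqref{weakconvex} for
$Y=0$, this yields
$$-\phi\big(R^{k-1}(DV(X).X)\big)\le-\frac c2u_k+\frac{\alpha^2}{2c}u_{k-1}.$$
Let $K=(2m+4)/c+\alpha^2/c^2=B_0^2/4$. Since $u_0=1$, we have shown that
$$u_k'\le\frac{ck}2\Big(K\sum_{j+l=k-1}u_ju_l-u_k\Big),\qquad u_k(0)=0.$$
The Catalan numbers satisfy $C_0=1$ and $C_k=\sum_{j+l=k-1}C_jC_l\le4^k$. By
induction, $u_k\le C_kK^k\le B_0^{2k}$ on $[0,T]$. Now use \eqref{norm}.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main2}, parts (i)--(iii).}
As long as $\|X^Z_t\|_\infty<M$, the two lemmas give
$$\|X^Z_t-X^0_t\|_\infty\le\sqrt m\,b\,e^{-ct/2}=\tfrac13Me^{-ct/2},\qquad
\|X^0_t\|_\infty\le B_0\le\tfrac13M.$$
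So $\|X^Z_t\|_\infty$ never exceeds $\frac23M$, and (i) and (ii) follow.

For (iii) we start in the remote past, as is usual for dissipative equations
\cite{DZ}. Let $X^{(r)}$ be the solution on $[-r,\infty)$ which vanishes at
time $-r$. For $r'\ge r\ge0$ and $t\ge0$, the two lemmas give
$|X^{(r')}_t-X^{(r)}_t|\le B_0e^{-c(t+r)/2}$. Hence $X^{(r)}$ converges
uniformly on $[0,\infty)$ to a solution $Y$. This solution is bounded by
$B_0$, it is self-adjoint if $V$ is, and $Y_0$ is free from $(S_t)_{t\ge0}$.

Now $X^{(r)}_t$ has the law of $X^0_{t+r}$. So the law of $X^0_r$ has a limit
$\mu_V$, which is the law of $Y_t$ for every $t$. Thus $\mu_V$ is stationary.
By (ii), it is also the limit law of $X^Z_t$.
\hfill$\square$

\section{Conjugate variables along the diffusion and the Schwinger--Dyson
equation}\label{conj}

It remains to prove part (iv) of Theorem \ref{main2}. Following Voiculescu
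\cite{V}, we say that a tuple $\xi$ in $\Aa$ is \emph{conjugate} to a tuple
$x$ of the same length if
$$\phi(\xi_iP(x))=\phi\otimes\phi(\partial_iP(x))$$
for all $i$ and all polynomials $P$ (without adjoints). We do not ask that $x$
be self-adjoint, or that $\xi$ belong to the algebra generated by $x$. The
relation passes to norm limits and to corresponding subtuples. The law of $x$
solves \eqref{SD} exactly when $DV(x)$ is conjugate to $x$.

We need two rules. The first is well known; see \cite{V} and
\cite[Chapter 8]{MS}.

\begin{lem}\label{rules}
Let $x,y,\xi,\eta$ be $m$-tuples.

(a) If $\xi$ is conjugate to $x$, and $s$ is a standard semicircular system
free from $(x,\xi)$, then $(\xi,s)$ is conjugate to $(x,s)$.

(b) If $(\xi,\eta)$ is conjugate to $(x,y)$ and $W\in\cxm$, then
$(\xi+J_W(x)\eta,\ \eta)$ is conjugate to $(x,\ y-DW(x))$.
\end{lem}

\noindent{\bf Proof.}
(a) In the moment--cumulant formula for $\phi(\xi_ix_{j_1}\cdots x_{j_n})$,
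group the non-crossing partitions according to the block of $\xi_i$. By
induction on $n$, conjugacy means that the free cumulant
$\kappa_{n+1}(\xi_i,x_{j_1},\ldots,x_{j_n})$ is $1$ if $n=1$ and $j_1=i$, and
is $0$ otherwise. These are also the cumulants of $s$, and mixed cumulants of
free families vanish \cite[Lecture 11]{NS}.

(b) Given a polynomial $P$ in $2m$ letters, write $P(X,Y)=Q(X,Y+DW(X))$. Below,
$P$ and its derivatives are evaluated at $(x,y-DW(x))$, and $Q$ and its
derivatives at $(x,y)$. Write $\partial_{Y_j}Q=\sum Q_1\otimes Q_2$ and
$\partial_iD_jW=\sum u\otimes v$. The chain rule reads
$$\partial_{Y_j}P=\partial_{Y_j}Q,\qquad
\partial_{X_i}P=\partial_{X_i}Q+\sum_j\sum Q_1u\otimes vQ_2.$$
The first identity gives the required relation for $\eta_j$. For the second,
note that $u$ and $v$ do not contain the letters $Y$, so that
$$\sum\phi(Q_1u)\phi(vQ_2)=\sum\phi\otimes\phi\big(\partial_{Y_j}(uQv)\big)
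=\sum\phi(\eta_juQv)=\sum\phi(v\eta_ju\,Q).$$
Now $\partial_jD_iW=\sum v\otimes u$, since both second derivatives enumerate
the ways of reading a monomial of $W$ cyclically as $X_iuX_jv$. Summing over
$j$, we obtain
$\phi\otimes\phi(\partial_{X_i}P)=\phi\big((\xi+J_W(x)\eta)_i\,P\big)$.
\hfill$\square$

\medskip
The next proposition needs no convexity. It is a free, pathwise form of the
Bakry--\'Emery argument for the decay of Fisher information \cite{BE}; compare
\cite{FJ} in the classical case, and the free commutation relations of
\cite{D,CGP}. Its proof combines the Euler scheme, used for free diffusions in
\cite{BS2}, with a fact familiar from Hamiltonian Monte Carlo \cite{N}: an
Euler step is one leapfrog step, that is, a composition of three shears.

\begin{prop}\label{transport}
Let $\xi$ be conjugate to $Z$, with $(Z,\xi)$ free from $(S_t)_{t\ge0}$. Let
$X_t=X^Z_t$, and let $H_t$ solve \eqref{linear} with $H_0=\xi-DV(Z)$. Then
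$DV(X_t)+H_t$ is conjugate to $X_t$, as long as $X_t$ exists.
\end{prop}

\noindent{\bf Proof.}
{\it Step 1: One Euler step.} Let $x,\xi,s$ be as in Lemma \ref{rules}(a), and
let $h=\delta^2$ with $0<\delta\le1$. Put
$$y=s-\frac\delta2DV(x),\qquad
\tilde x=x+\delta y=x+\sqrt h\,s-\frac h2DV(x),$$
and write $J=J_V(x)$, $\tilde J=J_V(\tilde x)$ and $\zeta=\xi+\frac\delta2Js$.
Starting from Lemma \ref{rules}(a), we apply Lemma \ref{rules}(b) three times.
The first and third times we take $W=\frac\delta2V$. The second time we
exchange the roles of the two tuples and take $W=-\frac\delta2\sum X_i^2$.
This gives
$$\begin{array}{lcl}
(\zeta,\ s)&\text{conjugate to}&(x,\ y),\\[2pt]
(\zeta,\ s-\delta\zeta)&\text{conjugate to}&(\tilde x,\ y),\\[2pt]
\big(\zeta+\frac\delta2\tilde J(s-\delta\zeta),\ s-\delta\zeta\big)
&\text{conjugate to}&\big(\tilde x,\ y-\frac\delta2DV(\tilde x)\big).
\end{array}$$
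Dropping the second tuple, we see that
$$\tilde\xi=\xi+\frac\delta2(J+\tilde J)s-\frac h2\tilde J\xi
-\frac{\delta^3}4\tilde JJs$$
is conjugate to $\tilde x$. On the other hand, by the trapezoidal rule,
\begin{align*}
DV(\tilde x)&=DV(x)+\half(J+\tilde J)(\tilde x-x)+O(\delta^3)\\
&=DV(x)+\frac\delta2(J+\tilde J)s-\frac h2\tilde J\,DV(x)+O(\delta^3).
\end{align*}
The noise terms cancel on subtraction:
\begin{equation}\label{defect}
\tilde\xi-DV(\tilde x)=\Big(1-\frac h2J_V(\tilde x)\Big)\big(\xi-DV(x)\big)
+O(h^{3/2}).
\end{equation}
The implied constant depends only on $V$ and on a bound for $\|x\|_\infty$.

{\it Step 2: Passage to the limit.} Fix $t$ and let $h=t/n$. Starting from
$(x_0,\xi_0)=(Z,\xi)$, iterate Step 1 with $s=(S_{(k+1)h}-S_{kh})/\sqrt h$,
which is free from the current pair $(x_k,\xi_k)$. Each tuple $\xi_k$ is then
conjugate to $x_k$.

By \eqref{step}, $X_{kh}$ obeys the same recursion as $x_k$, up to
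$O(h^{3/2})$ per step. The discrete Gronwall lemma gives
$\|x_k-X_{kh}\|_\infty=O(\sqrt h)$, uniformly in $k\le n$. (For small $h$, the
same induction keeps $x_k$ within distance $1$ of $X_{kh}$, so only the
Lipschitz constant of $DV$ on a fixed ball is used.) Consequently
\eqref{linear} gives
$$H_{(k+1)h}=\Big(1-\frac h2J_V(x_{k+1})\Big)H_{kh}+O(h^{3/2}).$$
Comparing with \eqref{defect} and using Gronwall's lemma once more, we find
$\xi_n-DV(x_n)=H_t+O(\sqrt h)$. Thus $(x_n,\xi_n)$ converges in norm to
$(X_t,DV(X_t)+H_t)$ as $n\to\infty$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main2}, part (iv).}
Let $\sigma$ be a standard semicircular system free from $(S_t)_{t\ge0}$.
Then $\xi=2\sigma/b$ is conjugate to $Z=b\sigma/2$, and $\|Z\|_\infty=b$. By
Proposition \ref{transport},
$$\phi\otimes\phi(\partial_iP(X_t))-\phi\big(D_iV(X_t)P(X_t)\big)
=\phi\big((H_t)_i\,P(X_t)\big).$$
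We have $\|X_t\|_\infty\le\frac23M$, and $X_t,H_t$ are self-adjoint if $V$ is.
So Lemma \ref{contract} applies, and the right-hand side tends to zero. By
(iii), $\tau_V$ solves \eqref{SD}.

Now let $\nu$ be as in (iv), and take $Z$ of law $\nu$, free from
$(S_t)_{t\ge0}$. We may choose $\xi=DV(Z)$, and then $H_t=0$. So the law of
$X_t$ solves \eqref{SD} at every time. By \eqref{step} and \eqref{free}, for
$P\in\cxm$,
$$\frac d{dt}\phi(P(X_t))=\half\sum_i\Big[
\phi\otimes\phi\big(\partial_iD_iP(X_t)\big)
-\phi\big(D_iV(X_t)\,D_iP(X_t)\big)\Big]=0.$$
Hence $\nu(P)=\lim_{t\to\infty}\phi(P(X_t))=\tau_V(P)$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{perturb}.}
Let $\|X\|_\infty,\|Y\|_\infty\le M$, $H=X-Y$ and $R=H.H$. Let $q$ be a
monomial of degree $d$. By telescoping, $[Dq(X)-Dq(Y)].H$ is the real part of
a sum of $d(d-1)$ terms $uH_jvH_i^*$ with $\|u\|\|v\|\le M^{d-2}$. Since
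$H_jH_j^*\le R$, the norms of $L^p(\phi)$ satisfy
$\|H_j\|_{2k+2}^2\le\|R\|_{k+1}$. H\"older's inequality then gives
$$|\phi(R^kuH_jvH_i^*)|\le M^{d-2}\phi(R^{k+1}).$$
So, with $d_l=\deg q_l$, the potential $V$ is weakly $(\half,M)$-convex as
soon as
$$\sum_l|\beta_l|\,d_l(d_l-1)M^{d_l-2}\le\half.$$
Take $M$ at least equal to the value of $M_0$ for $c=\half$ and $\alpha=1$.
Then choose $\e$ so small that this inequality holds and $\alpha\le1$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives,
\emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123,
Springer, 1985, 177--206.

\bibitem{BS} P. Biane and R. Speicher, Stochastic calculus with respect to
free Brownian motion and analysis on Wigner space, \emph{Probab. Theory
Related Fields} 112 (1998), 373--409.

\bibitem{BS2} P. Biane and R. Speicher, Free diffusions, free entropy and free
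Fisher information, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37
(2001), 581--606.

\bibitem{CGP} A. Chandra, M. Gordina and M. Peev, Free Bakry--\'Emery
calculus, arXiv:2608.23948.

\bibitem{D} Y. Dabrowski, A free stochastic partial differential equation,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 1404--1455.

\bibitem{DGS} Y. Dabrowski, A. Guionnet and D. Shlyakhtenko, Free transport
for convex potentials, arXiv:1701.00132.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for Infinite
Dimensional Systems}, Cambridge University Press, 1996.

\bibitem{FJ} J. Fontbona and B. Jourdain, A trajectorial interpretation of the
dissipations of entropy and Fisher information for stochastic differential
equations, arXiv:1107.3300.

\bibitem{GM} A. Guionnet and \'E. Maurel-Segala, Combinatorial aspects of
matrix models, \emph{ALEA} 1 (2006), 241--279.

\bibitem{GM2} A. Guionnet and \'E. Maurel-Segala, Matrix models at low
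temperature, arXiv:2210.05239.

\bibitem{GS} A. Guionnet and D. Shlyakhtenko, Free diffusions and matrix
models with strictly convex interaction, \emph{Geom. Funct. Anal.} 18 (2009),
1875--1916. References are to the preprint arXiv:math/0701787.

\bibitem{HM} J. W. Helton and S. McCullough, Convex noncommutative polynomials
have degree two or less, \emph{SIAM J. Matrix Anal. Appl.} 25 (2004),
1124--1139.

\bibitem{J} D. Jekel, An elementary approach to free entropy theory for convex
potentials, \emph{Anal. PDE} 13 (2020), 2289--2374.

\bibitem{JNP} D. Jekel, E. A. Nikitopoulos and F. Parraud, Asymptotic
expansion for transport maps between laws of multimatrix models,
arXiv:2604.03213.

\bibitem{MS} J. A. Mingo and R. Speicher, \emph{Free Probability and Random
Matrices}, Springer, 2017.

\bibitem{N} R. M. Neal, MCMC using Hamiltonian dynamics, in \emph{Handbook of
Markov Chain Monte Carlo}, CRC Press, 2011, 113--162.

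\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of
Free Probability}, Cambridge University Press, 2006.

\bibitem{V} D. Voiculescu, The analogues of entropy and of Fisher's
information measure in free probability theory V: Noncommutative Hilbert
transforms, \emph{Invent. Math.} 132 (1998), 189--227.

\bibitem{WY} J. Wei and Z. Yin, Well-posedness and stationary distribution of
free stochastic differential equations, arXiv:2606.31528.

\end{thebibliography}

\end{document}
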